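\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Quantitative uniqueness in the plane]{A short proof of quantitative uniqueness for elliptic equations with singular potentials in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davey and Zhu on the vanishing order of solutions to $\Delta u+W\cdot\nabla u+Vu=0$ in the plane, where $W\in L^s$ and $V\in L^t$ are complex-valued, $s>2$ and $t>1$. The $L^p-L^q$ Carleman estimates of the original proof are replaced by two pointwise convolution inequalities, one obtained from Cauchy's formula and the other by integrating along segments. The argument also improves the exponents: they no longer couple $s$ with $t$, and they carry no $\eps$-loss. Rescaling gives the corresponding lower bounds at infinity.
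\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how fast a non-trivial solution to
\begin{equation}
Lu:=\Delta u+W\cdot\nabla u+Vu=0
\label{goal}
\end{equation}
in a planar domain can vanish at a point. The coefficients are complex-valued, with $W\in L^s$ for some $s\in(2,\infty]$ and $V\in L^t$ for some $t\in(1,\infty]$. A solution always means a weak solution in $W^{1,2}_{loc}$. We write $B_r(x_0)$ for the open ball of radius $r$ about $x_0$, and $B_r=B_r(0)$. A lower bound $\norm{u}_{L^\infty(B_r(x_0))}\ge cr^\beta$ for small $r$ says that the vanishing order of $u$ at $x_0$ is at most $\beta$. The problem is to estimate $\beta$ by the norms of $W$ and $V$.

For eigenfunctions with eigenvalue $\lambda$ on a closed manifold, Donnelly and Fefferman \cite{DF88} obtained $\beta=C\sqrt\lambda$. For $W\equiv0$ and bounded $V$, Bourgain and Kenig \cite{BK05} obtained $\beta=C(1+\norm{V}_{L^\infty}^{2/3})$, with the power that is dictated by Meshkov's complex-valued examples \cite{Mes92}. Singular coefficients were treated by Davey and Zhu, in \cite{DZ19} for dimensions $n\ge3$ and in \cite{DZ18} for the plane, where all $s>2$ and $t>1$ are covered. Our purpose is to give a simpler proof of the main theorem of \cite{DZ18}. It comes out in the following stronger form.

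\begin{theorem}\label{main}
Let $s\in(2,\infty]$ and $t\in(1,\infty]$, and suppose that $\norm{W}_{L^s(B_{10})}\le K$ and $\norm{V}_{L^t(B_{10})}\le M$. Let $u$ solve \eqref{goal} in $B_{10}$, with
\[
\norm{u}_{L^\infty(B_6)}\le\hat C,\qquad \norm{u}_{L^\infty(B_1)}\ge1 .
\]
Define $\kappa$ and $\mu$ by
\begin{equation}
\frac1\kappa=\frac12-\frac1s,\qquad
\frac1\mu=\min\Big\{\frac32-\frac1t,\ 2-\frac2t\Big\}.
\label{exps}
\end{equation}
Then for all $x_0\in B_1$ and $0<r\le1$,
\[
\norm{u}_{L^\infty(B_r(x_0))}\ge\Big(\frac r4\Big)^{\beta},\qquad
\beta=C\big(1+\log\hat C+C_1K^\kappa+C_2M^\mu\big),
\]
where $C$ is universal and $C_1$, $C_2$ depend only on $s$ and $t$.
\end{theorem}

The exponents $\tilde\kappa$, $\tilde\mu$ of \cite[Theorem 1]{DZ18} depend on a small parameter $\eps>0$. Their reciprocals are
\begin{equation}
\Big(\frac1{\tilde\kappa},\frac1{\tilde\mu}\Big)=
\begin{cases}
\big(\frac12-\frac1s,\ \ \frac32-\frac1s\big) & t\ge s,\\[3pt]
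\big(\frac12-\frac1s,\ \ \frac32+\frac1s-\frac2t-\eps(1+\frac2s-\frac2t)\big) & \frac{2s}{s+2}<t<s,\\[3pt]
\big(1-\frac1t-\eps,\ \ 1-\frac1t+\eps(1-2\eps)\big) & 1<t\le\frac{2s}{s+2}.
\end{cases}
\label{old}
\end{equation}
They are never smaller than $\kappa$ and $\mu$, so we recover that theorem.

\begin{corollary}[Davey and Zhu]\label{DZ}
Under the hypotheses of Theorem \ref{main}, let $0<\eps<1-\frac1t$. Then for all $x_0\in B_1$ and $0<r\le1$,
\[
\norm{u}_{L^\infty(B_r(x_0))}\ge c\,r^{C(1+\log\hat C+C_1K^{\tilde\kappa}+C_2M^{\tilde\mu})},
\]
where $c=c(s,t,K,M,\hat C)>0$, $C$ is universal, and $C_1$, $C_2$ depend only on $s$, $t$, $\eps$.
\end{corollary}

\begin{remark}
In the April 2017 arXiv version of \cite{DZ18}, the power of $r$ is printed without any dependence on $\hat C$. That cannot hold literally: the harmonic function $u=z^n$ satisfies the hypotheses with $K=M=0$ and $\hat C=6^n$, and it vanishes to order $n$. The statement has to be read with a power that depends on $\hat C$, as in the later paper \cite{Dav20}. The same example shows that the logarithmic dependence above is the best possible.
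\end{remark}

Taking $W\equiv0$ in Theorem \ref{main} also gives \cite[Theorem 3]{DZ18}, now with $\eps=0$. By rescaling, we obtain the estimates at infinity of \cite[Theorems 2 and 4]{DZ18}, with smaller powers of $R$ when $t\le\frac{2s}{s+2}$ and when $t\le 2$, respectively.

\begin{theorem}\label{infinity}
Let $s\in(2,\infty]$ and $t\in(1,\infty]$, and suppose that $\norm{W}_{L^s(\R^2)}\le A_1$ and $\norm{V}_{L^t(\R^2)}\le A_0$. Let $u$ solve \eqref{goal} in $\R^2$, with $\norm{u}_{L^\infty(\R^2)}\le\hat C$ and $|u(0)|\ge1$. Then for $R\ge2$,
\[
\inf_{|x_0|=R}\norm{u}_{L^\infty(B_1(x_0))}\ge\exp\big(-C_3R^{\Pi}\log R\big),
\]
where $\Pi=2$ and $C_3=C_3(s,t,A_1,A_0,\hat C)$. If $W\equiv0$, one may take $\Pi=\max\big\{1,\frac{4t-4}{3t-2}\big\}$.
\end{theorem}

We briefly describe the closest earlier work. The proof in \cite{DZ18} expands in Fourier series on circles, estimates sums of spectral projections in several frequency ranges, and interpolates to reach an $L^p-L^q$ Carleman estimate. The resulting three-ball inequality is then iterated along a chain of balls. For $V\equiv0$, Davey, Kenig and Wang \cite{DKW20} gave another proof by passing to a $\bar\partial$-system, but their Carleman estimate still rests on the Fourier expansion. For $W\equiv0$, Malinnikova and Zhu \cite{MZ26} proved doubling inequalities by means of $L^p-L^q$ estimates with power weights; their planar exponent is $\frac{t}{2t-2}+\eps$ when $t\le2$. In dimensions $n\ge3$, Caro, Ervedoza and Thabouti \cite{CET24} proved three-ball inequalities whose exponents become \eqref{exps} if one formally sets $n=2$. They combine $L^p$ Carleman estimates with a measure-concentration lemma of Wolff.

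Our main tool is Theorem \ref{point} below, which bounds the weighted gradient of a function by a convolution of its weighted Laplacian, and the weighted function by a convolution of its weighted gradient. The kernels are explicit, so $W$ and $V$ can be absorbed with H\"older's inequality and the classical convolution inequalities. Since the weight works on a large ball, a single three-ball inequality finishes the proof. No eigenfunction expansion, interpolation or chain of balls is needed.

The ingredients are classical, and our contribution is to combine them. Applying Cauchy's formula after dividing by a power of $z$ goes back to Carleman \cite{Car33,Car39}. Pointwise weighted inequalities were used for qualitative unique continuation by Sawyer \cite{Saw84} and by Chanillo and Sawyer \cite{CS90}. Weights of the form $|P(z)|^{-2}e^{\alpha|z|^2}$, with $P$ a polynomial, occur in the $L^2$ estimates of Donnelly and Fefferman \cite{DF90}. The exponential factor that we insert in Cauchy's formula is the simplest case of the weighted kernels of Berndtsson and Andersson \cite{BA82}. Replacing a convex weight by its tangent at the point of evaluation is also the idea of Wolff's osculation method \cite{Wol90}, which Shi \cite{Shi24} applied to $\bar\partial$.

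Section \ref{CarlEst} contains the pointwise estimates. Theorem \ref{main} and Corollary \ref{DZ} are proved in Section \ref{MainProof}, and Theorem \ref{infinity} in Section \ref{Infty}. A Caccioppoli inequality is checked in the appendix. Throughout, $C$ stands for a universal constant that may change between occurrences, and $\norm{\cdot}_p$ is the norm of $L^p(\R^2)$.

\section{Carleman estimates}\label{CarlEst}

We identify $\R^2$ with $\C$ and write $dA$ for Lebesgue measure. For an integer $N\ge2$ and for $\lambda>0$, define the weight and the kernels
\[
w(z)=|z|^{-2N}e^{N|z|^2/50},\qquad k_\lambda(z)=\frac{e^{-\lambda|z|/50}}{|z|}.
\]
Since $\rho^{-1}e^{\rho^2/50}$ decreases on $(0,5]$,
\begin{equation}
w(\zeta)\le\Big(\frac{|z|}{|\zeta|}\Big)^{N}w(z)\qquad\text{for }0<|z|\le|\zeta|\le5 .
\label{mono}
\end{equation}

\begin{theorem}\label{point}
Let $1<p<\infty$, and let $v\in W^{2,p}(\R^2)$ have compact support in $B_5\setminus\{0\}$. Then, almost everywhere,
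\begin{align}
w|\nabla v|&\le k_{\sqrt N}*\big(w|\Delta v|\big),\label{first}\\
w|v|&\le 2\,k_N*\big(w|\nabla v|\big).\label{second}
\end{align}
\end{theorem}

\begin{proof}
The weight is bounded near the support of $v$ and the kernels are integrable. Hence, under mollification of $v$, both sides of each inequality converge in $L^p$, and we may assume that $v\in C_0^\infty(B_5\setminus\{0\})$. Fix $\zeta$ with $0<|\zeta|<5$.

\smallskip
\noindent\textbf{Proof of \eqref{first}.}
Let $\tau=N/50$ and $h(z)=z^{-2N}e^{2\tau\bar\zeta z}$. This function is holomorphic away from the origin, and the identity $2\operatorname{Re}(\bar\zeta z)=|z|^2+|\zeta|^2-|z-\zeta|^2$ shows that
\[
|h(z)|=e^{\tau|\zeta|^2}\,w(z)\,e^{-\tau|z-\zeta|^2}.
\]
We apply the Cauchy--Pompeiu formula $g(\zeta)=\frac1\pi\int\frac{\bar\partial g(z)}{\zeta-z}\,dA(z)$, valid for $g\in C_0^\infty(\C)$, to $g=h\,\partial v$. Since $\bar\partial g=\frac14h\Delta v$, taking absolute values and dividing by $e^{\tau|\zeta|^2}$ gives
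\[
w(\zeta)|\partial v(\zeta)|\le\frac1{4\pi}\int\frac{e^{-\tau|z-\zeta|^2}}{|z-\zeta|}\,w(z)|\Delta v(z)|\,dA(z).
\]
Replacing $v$ by $\bar v$ gives the same bound for $\bar\partial v$. Now \eqref{first} follows, because $|\nabla v|\le2\max\{|\partial v|,|\bar\partial v|\}$ and $e^{-\tau\rho^2}\le e^{1/4}e^{-\sqrt\tau\rho}\le 2e^{-\sqrt N\rho/50}$ for $\rho\ge0$.

\smallskip
\noindent\textbf{Proof of \eqref{second}.}
Let $Q$ be the closed square with diagonal $[0,\zeta]$, and let $v_Q$ be the mean of $v$ over $Q$. For $x\in Q$, integrating $\nabla v$ along the segments from $x$ to the points of $Q$ and averaging gives the usual bound \cite[Lemma 7.16]{GT}
\[
|v(x)-v_Q|\le\frac{(\operatorname{diam}Q)^2}{2|Q|}\int_Q\frac{|\nabla v(z)|}{|z-x|}\,dA(z)=\int_Q\frac{|\nabla v(z)|}{|z-x|}\,dA(z).
\]
Use this at $x=\zeta$ and at $x=0$, where $v$ vanishes. On $Q$ we have $|z|\le|\zeta|$ and $|z-\zeta|\le|\zeta|$, so $\frac1{|z|}+\frac1{|z-\zeta|}\le\frac{2|\zeta|}{|z||z-\zeta|}$. Together with \eqref{mono}, this yields
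\[
w(\zeta)|v(\zeta)|\le2\int_Q\Big(\frac{|z|}{|\zeta|}\Big)^{N-1}\frac{w(z)|\nabla v(z)|}{|z-\zeta|}\,dA(z).
\]
Let $z\in Q$ and $\rho=|z-\zeta|$. The angle between $z-\zeta$ and $-\zeta$ is at most $\pi/4$, and $\rho\le|\zeta|<5$. By the law of cosines,
\[
\frac{|z|^2}{|\zeta|^2}\le1-\sqrt2\,\frac{\rho}{|\zeta|}+\frac{\rho^2}{|\zeta|^2}\le1-\frac{\sqrt2-1}{5}\,\rho\le e^{-2\rho/25}.
\]
Thus $(|z|/|\zeta|)^{N-1}\le e^{-(N-1)\rho/25}\le e^{-N\rho/50}$, which proves \eqref{second}.
\end{proof}

The powers of $N$ in the norm estimates come from scaling the kernels.

\begin{lemma}\label{conv}
Let $1<p\le q\le\infty$ and $\theta=\frac1p-\frac1q$. If $\theta<\frac12$, or if $\theta=\frac12$ and $q<\infty$, then
\[
\norm{k_\lambda*f}_q\le C_{p,q}\,\lambda^{2\theta-1}\norm{f}_p .
\]
For $\theta\le\frac14$, the constant may be taken universal.
\end{lemma}

\begin{proof}
If $\theta<\frac12$, let $\frac1b=1-\theta$. Then $b<2$, so $\norm{k_\lambda}_b=\lambda^{2\theta-1}\norm{k_1}_b<\infty$, and we use Young's inequality $\norm{k_\lambda*f}_q\le\norm{k_\lambda}_b\norm{f}_p$. For $\theta\le\frac14$ we have $\norm{k_1}_b\le\norm{k_1}_1+\norm{k_1}_{4/3}$. If $\theta=\frac12$, we use $k_\lambda\le|z|^{-1}$ and the Hardy--Littlewood--Sobolev inequality, which states that convolution with $|z|^{-1}$ maps $L^p(\R^2)$ boundedly into $L^q(\R^2)$ when $1<p<q<\infty$ and $\theta=\frac12$; see \cite[Theorems 4.2 and 4.3]{LL}.
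\end{proof}

\section{The proof of Theorem \ref{main}}\label{MainProof}

In this section $\norm{W}_{L^s(B_5)}\le K$ and $\norm{V}_{L^t(B_5)}\le M$, and both coefficients are extended by zero outside $B_5$. We fix $m\in(2,4]$ and $p_0\in(1,\frac43]$ by
\[
\frac1m=\max\Big\{\frac14,\ \frac1s,\ \frac1t-\frac12\Big\},\qquad\frac1{p_0}=\frac12+\frac1m .
\]
If $u$ is a bounded solution to \eqref{goal} in $B_5$, then $\Delta u=-W\cdot\nabla u-Vu\in L^{p_0}_{loc}$ by H\"older's inequality. Interior $L^p$ regularity for the Laplacian and the Sobolev embedding (see \cite[Chapters 7 and 9]{GT}) then give $u\in W^{2,p_0}_{loc}\subset W^{1,m}_{loc}$. In particular, $u$ is continuous.

We first pass from $\Delta$ to the full operator $L$.

\begin{lemma}\label{CarlL}
There exist $C_1,C_2\ge1$, depending only on $s$ and $t$, with the following property. If $N\ge2+C_1K^\kappa+C_2M^\mu$ is an integer, and $v\in W^{2,p_0}(\R^2)$ has compact support in $B_5\setminus\{0\}$ and satisfies $Lv\in L^2$, then
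\[
\norm{wv}_\infty\le C\norm{wLv}_2 .
\]
\end{lemma}

\begin{proof}
Let $G=w|\nabla v|$, which belongs to $L^m$. Insert $|\Delta v|\le|Lv|+|W||\nabla v|+|V||v|$ in \eqref{first}, and bound $w|v|$ by \eqref{second}. The result is $G\le H+T$, where
\[
H=k_{\sqrt N}*\big(w|Lv|\big),\qquad T=k_{\sqrt N}*\big(|W|G+2|V|\,(k_N*G)\big).
\]
By Lemma \ref{conv} with $p=2$ and $\theta\le\frac14$,
\begin{equation}
\norm{H}_m+\norm{H}_4\le C\norm{wLv}_2 .
\label{Hbound}
\end{equation}

Next we estimate $T$, writing $A$ for constants that depend only on $s$ and $t$. Since $\frac1s+\frac1m<1$, H\"older's inequality and Lemma \ref{conv} with $\theta=\frac1s$ give
\[
\norm{k_{\sqrt N}*(|W|G)}_m\le AN^{\frac1s-\frac12}K\norm{G}_m .
\]
For the term with $V$, let $a=\max\{0,\frac1t-\frac12\}\le\frac1m$, and define $q\in[m,\infty]$ by $\frac1q=\frac1m-a$. Then
\[
\frac1t+\frac1q=\frac1m+\Big(\frac1t-a\Big)<1,\qquad\text{because}\quad\frac1t-a=\min\Big\{\frac1t,\frac12\Big\}.
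\]
H\"older's inequality and Lemma \ref{conv}, used first with $\theta=\frac1t-a$ and then with $\theta=a<\frac12$, give
\[
\norm{k_{\sqrt N}*\big(|V|\,(k_N*G)\big)}_m\le AN^{\frac1t-a-\frac12}M\norm{k_N*G}_q\le AN^{\frac1t+a-\frac32}M\norm{G}_m .
\]
As $\frac32-\frac1t-a=\frac1\mu$, we have shown that
\[
\norm{T}_m\le A\big(KN^{-1/\kappa}+MN^{-1/\mu}\big)\norm{G}_m .
\]

Let $m'<2$ be the exponent conjugate to $m$, and let $\delta=\min\{\frac12,\norm{k_1}_{m'}^{-1}\}>0$. If $C_1$ and $C_2$ are large in terms of $s$ and $t$, then $\norm{T}_m\le\delta\norm{G}_m\le\delta\norm{H}_m+\delta\norm{T}_m$. These norms are finite, so $\norm{T}_m\le2\delta\norm{H}_m$. Finally, by \eqref{second}, the bound $k_N\le k_1$ and H\"older's inequality,
\[
\norm{wv}_\infty\le2\norm{k_1}_{m'}\norm{T}_m+2\norm{k_1}_{4/3}\norm{H}_4\le4\norm{H}_m+C\norm{H}_4 .
\]
The lemma follows from \eqref{Hbound}.
\end{proof}

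Cutting off a solution turns this estimate into a three-ball inequality. Fix once and for all $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/5}$, and let $\chi_\rho(z)=\chi(z/\rho)$.

\begin{lemma}\label{three}
Let $u$ be a bounded solution to \eqref{goal} in $B_5$, let $N$ be as in Lemma \ref{CarlL}, and let $0<r\le1$. Then
\[
\norm{u}_{L^\infty(B_2)}\le C(1+K+M)\Big[\Big(\frac23\Big)^N\norm{u}_{L^\infty(B_5)}+\frac1r\Big(\frac{10}{3r}\Big)^{2N}\norm{u}_{L^\infty(B_r)}\Big].
\]
\end{lemma}

\begin{proof}
For $0<\rho\le5$, the equation gives
\[
E_\rho:=L(\chi_\rho^2u)=4\chi_\rho\nabla\chi_\rho\cdot\nabla u+u\,\Delta(\chi_\rho^2)+u\,W\cdot\nabla(\chi_\rho^2).
\]
This function vanishes outside $B_\rho\setminus B_{3\rho/5}$. The bounds $|\nabla\chi_\rho|\le C\rho^{-1}$, $\norm{\Delta(\chi_\rho^2)}_2\le C\rho^{-1}$ and $\norm{W}_2\le CK$, together with the Caccioppoli inequality (Lemma \ref{Cacc} in the appendix), show that
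\begin{equation}
\norm{E_\rho}_2\le C\rho^{-1}(1+K+M)\norm{u}_{L^\infty(B_\rho)} .
\label{error}
\end{equation}
Apply Lemma \ref{CarlL} to $v=(\chi_5^2-\chi_r^2)u$, for which $Lv=E_5-E_r$. Since $v=u$ on $B_2\setminus B_r$ and $w$ is radially decreasing on $B_5$,
\[
w(2)\norm{u}_{L^\infty(B_2\setminus B_r)}\le Cw(3)\norm{E_5}_2+Cw(3r/5)\norm{E_r}_2 .
\]
We have $w(3)/w(2)\le(2/3)^N$ by \eqref{mono}, and $w(3r/5)/w(2)\le(10/(3r))^{2N}$ by the definition of $w$. With \eqref{error}, this gives the required bound on $B_2\setminus B_r$. On $B_r$ the bound is trivial.
\end{proof}

It remains to choose $N$.

\begin{proof}[Proof of Theorem \ref{main}]
We have $B_1\subset B_2(x_0)$ and $B_5(x_0)\subset B_6$. After translating $x_0$ to the origin, $\norm{u}_{L^\infty(B_2)}\ge1$ and $\norm{u}_{L^\infty(B_5)}\le\hat C$. Let $N$ be the least integer with
\[
N\ge C_0(1+\log\hat C)+C_1K^\kappa+C_2M^\mu,
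\]
where $C_1,C_2$ come from Lemma \ref{CarlL} and $C_0\ge2$ is to be chosen. Since $\kappa\ge2$ and $\mu\ge\frac23$, we have $1+K+M\le3N^2$. Lemma \ref{three} therefore gives, with a universal constant $C_*$,
\[
1\le C_*N^2\Big(\frac23\Big)^N\hat C+\frac{C_*N^2}{r}\Big(\frac{10}{3r}\Big)^{2N}\norm{u}_{L^\infty(B_r)} .
\]
If $C_0$ is a large enough universal constant, then the first term on the right is at most $\frac12$, and $2C_*N^2\le(6/5)^{2N}$. Hence
\[
\norm{u}_{L^\infty(B_r)}\ge\frac{r}{2C_*N^2}\Big(\frac{3r}{10}\Big)^{2N}\ge\Big(\frac r4\Big)^{2N+1}.
\]
Since $2N+1\le(2C_0+3)(1+\log\hat C+C_1K^\kappa+C_2M^\mu)$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DZ}]
The quantities in \eqref{old} are positive for $0<\eps<1-\frac1t$. We check that $\kappa\le\tilde\kappa$ and $\mu\le\tilde\mu$. In the first two cases $\tilde\kappa=\kappa$. In the first, $\frac1\mu=\frac32-\frac1t\ge\frac32-\frac1s$. In the second, $1+\frac2s-\frac2t>0$ and
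\[
\frac1\mu=\frac32-\frac2t+\min\Big\{\frac1t,\frac12\Big\}>\frac32-\frac2t+\frac1s .
\]
In the third, $\frac1t\ge\frac12+\frac1s$, so that $1-\frac1t-\eps<\frac1\kappa$ and $\frac1\mu=2-\frac2t>1-\frac1t+\eps$.

It follows that $C_1K^\kappa\le1+C_1^{\tilde\kappa/\kappa}K^{\tilde\kappa}$ and $C_2M^\mu\le1+C_2^{\tilde\mu/\mu}M^{\tilde\mu}$. As $r\le1$, Theorem \ref{main} gives the corollary with $c=4^{-\beta}$, after renaming the constants.
\end{proof}

\section{Unique continuation at infinity}\label{Infty}

We use the rescaling of Bourgain and Kenig \cite{BK05}.

\begin{proof}[Proof of Theorem \ref{infinity}]
Let $|x_0|=R$. The function $u_R(x)=u(x_0+Rx)$ solves \eqref{goal} with coefficients $RW(x_0+Rx)$ and $R^2V(x_0+Rx)$. Their norms in $L^s$ and $L^t$ are at most $K=A_1R^{1-2/s}$ and $M=A_0R^{2-2/t}$, respectively. Also $|u_R|\le\hat C$, and $\norm{u_R}_{L^\infty(B_1)}\ge|u(0)|\ge1$ by continuity. Theorem \ref{main} at the origin, with $r=1/R$, gives $\norm{u}_{L^\infty(B_1(x_0))}\ge(4R)^{-\beta}$. To conclude, note that
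\[
K^\kappa=A_1^\kappa R^2,\qquad M^\mu=A_0^\mu R^{\Pi_0},\qquad\text{where}\quad\Pi_0=\max\Big\{1,\frac{4t-4}{3t-2}\Big\}\le\frac43,
\]
and that we may take $A_1=0$ when $W\equiv0$.
\end{proof}

\section*{Appendix}

Because Lemma \ref{three} has the supremum norm on its right side, only the $L^2$ norm of $W$ and the $L^1$ norm of $V$ enter the Caccioppoli inequality that it requires.

\begin{lemma}\label{Cacc}
In the setting of Section \ref{MainProof}, let $u$ be a bounded solution to \eqref{goal} in $B_5$, and let $0<\rho\le5$. Then
\[
\norm{\chi_\rho\nabla u}_2\le C(1+K+M)\norm{u}_{L^\infty(B_\rho)} .
\]
\end{lemma}

\begin{proof}
Let $X=\norm{\chi_\rho\nabla u}_2$ and $S=\norm{u}_{L^\infty(B_\rho)}$. Testing the equation with the bounded $W^{1,2}$ function $\chi_\rho^2\bar u$ and using the Cauchy--Schwarz inequality, we get
\[
X^2\le\big(2\norm{\nabla\chi_\rho}_2+\norm{W}_2\big)SX+\norm{V}_1S^2 .
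\]
Here $\norm{\nabla\chi_\rho}_2=\norm{\nabla\chi}_2$, $\norm{W}_2\le|B_5|^{1/2}K$ and $\norm{V}_1\le|B_5|M$. Thus $X\le C(1+K+M^{1/2})S$, which implies the lemma.
\end{proof}

\end{document}
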